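\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathsf E}
\newcommand{\kdv}{u_{\rm KdV}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Longitudinal waves in a nonlinearly elastic rod, and the KdV approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study long longitudinal waves in an infinite rod of arbitrary cross-section, governed by three-dimensional nonlinear elastodynamics with a free lateral boundary. Since 1970 such waves have been described by Korteweg--de Vries equations, on the basis of formal expansions. We justify this description. For strains of size $\ep^2$ and wavelength $1/\ep$, the solution exists up to times of order $\ep^{-3}$, and stays within $O(\ep^{7/2})$ of two counter-propagating KdV waves. No symmetry is imposed on the section or on the perturbations. The main obstacle is buckling: a compression of this size amplifies bending at a rate of order $\ep^2$. We show that the pulse outruns the bending and twisting waves. In a suitably rotating frame, their coupling with the pulse grows only like $\ep^{3/2}\sqrt t$, which is bounded on the KdV time scale.
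\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation of the problem}
We consider waves travelling along an infinite elastic rod whose lateral surface is free of traction. The rod is a three-dimensional body, and its motion obeys the quasilinear system recalled in Section~\ref{s:full}. Take the size of the cross-section as unit of length. A longitudinal wave is then characterized by its wavelength $1/\ep$ and its typical strain $\alpha$. We are interested in the \emph{long wave regime}
\[\alpha\ \sim\ \ep^2\ \ll\ 1,\]
where the nonlinearity of the material and the dispersion due to lateral inertia both act after a time of order $\ep^{-3}$.

The dispersive correction goes back to Love~\cite{Love}. Nariboli~\cite{Nar} and Ostrovsky--Sutin~\cite{OS} combined it with nonlinearity and obtained the Korteweg--de Vries (KdV) equation. The resulting strain solitons have been observed in experiments, for which we refer to Samsonov~\cite{Sam}. More systematic expansions and related models can be found in~\cite{GKS,DU}.

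For water waves, the KdV approximation has been justified by Craig~\cite{Craig}, Schneider--Wayne~\cite{SW} and Bona--Colin--Lannes~\cite{BCL}, and for two-layer flows by Duch\^ene~\cite{Du}, given bounded solutions. It is also well understood when the starting point is already a one-dimensional Boussinesq equation, see~\cite{HJ} for recent results. The closest rigorous works that start from three-dimensional elastodynamics are those of Abels--Mora--M\"uller~\cite{AMM} on plates and of Abels--Ameismeier~\cite{AA1,AA2} on rods. They concern bending motions, and for rods the limit is a linear beam equation. To our knowledge, neither the validity of the KdV approximation for a rod nor the existence of the solution on the KdV time scale has been proved.

Two difficulties are specific to this problem. The first is \emph{buckling}. According to beam theory, the deflection $y$ of a rod under an axial stress $\sigma$ obeys
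\[\partial_t^2y+b\,\partial_x^4y=\partial_x(\sigma\,\partial_xy),\qquad b>0.\]
A compression $\sigma\sim-\ep^2$ makes wavelengths of order $1/\ep$ grow at a rate of order $\ep^2$. Over the KdV time scale, this would allow an amplification $e^{C/\ep}$. The second difficulty is that the elastic energy does not see rotations. Korn's first inequality fails in an infinite rod, so the energy does not control the displacement gradient.

\subsection{Main results and outline of the paper}
Our main result is Theorem~\ref{t:main}. Take two arbitrary Schwartz solutions of the KdV equations~\eqref{e:kdv}, and initial data at distance $\eta_0\le c_0\ep^3$ from the corresponding long wave. Then the three-dimensional solution exists on $[0,T/\ep^3]$, and its velocity and strain are given by the KdV equations up to $O(\eta_0+\ep^{7/2})$ in $L^2\cap L^\infty$. The time $T$ is arbitrary, and the perturbation may bend and twist the rod.

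We borrow the guiding idea from~\cite{Du}, which builds on~\cite{BCL} and on the secular growth estimates of Lannes~\cite{Lan}. One decomposes the motion into all of its long wave modes at once, in a basis which is orthonormal for the energy. The coupling between modes of different speeds then grows like $\sqrt t$ instead of $t$. In~\cite{Du} this bounds a corrector. Here we apply it to the error itself. Bending and twisting waves are slower than the pulse, and a coupling of size $\ep^2$ and width $1/\ep$ acts on them like $\ep^{3/2}\sqrt t$ instead of $\ep^2t$.

Section~\ref{s:stab} turns this into a stability estimate. We use the relative energy of Dafermos~\cite{Daf}, in a frame which rotates with the cross-sections. Such frames are classical in rod theory and in dimension reduction~\cite{SMK,FJM}. The new point is to drive the frame by the slow modes only. Every term of size $\ep^2$ in the energy identity then contains a slow wave. This gives Proposition~\ref{p:stab}, and then the long time existence result of Proposition~\ref{p:wp}, whose proof is in Appendix~\ref{s:app}. In Section~\ref{s:kdv} we construct the approximate solution and prove the theorem.

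\subsection{The full elasticity system}\label{s:full}
The rod is $\Omega=\RR\times\Sigma$, with points $(x,X)$ and outward normal $n$. The density is $1$ and the stored energy is $W$.

\begin{assumption}\label{a:W}
\begin{enumerate}
\item $\Sigma\subset\RR^2$ is a smooth bounded connected open set, with $\int_\Sigma X\,dX=0$.
\item $W$ is smooth near $SO(3)$, $W(QFQ')=W(F)$ for all $Q,Q'\in SO(3)$, $W(I)=0$ and $W'(I)=0$. Hence $W''(I)M=\C M:=2\mu\sym M+\lambda(\tr M)I$.
\item $\mu>0$, $3\lambda+2\mu>0$, and the Poisson ratio $\nu=\frac{\lambda}{2(\lambda+\mu)}$ satisfies $\nu>-\frac12$ and $\nu\ne0$.
\end{enumerate}
\end{assumption}

With $P=W'$ and $(\nabla u)_{ij}=\partial_ju_i$, the displacement $u$ solves
\begin{equation}\label{e:full}
\partial_t^2u=\dv P(I+\nabla u)\ \text{ in }\Omega,\qquad P(I+\nabla u)n=0\ \text{ on }\partial\Omega,\qquad (u,\partial_tu)|_{t=0}=(u^0,u^1).
\end{equation}
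We write $F=I+\nabla u$, $v=\partial_tu$, and $\E(u)=\frac12(F^TF-I)$ for the strain. Frame indifference gives
\begin{equation}\label{e:frame}
P(QF)=QP(F)\ \text{ for }Q\in SO(3),\qquad P(F)F^T\ \text{ is symmetric}.
\end{equation}

By the implicit function theorem, there are smooth functions $g,\sigma$ vanishing at $0$ such that
\[F_0(s)=\diag\big(1+s,1+g(s),1+g(s)\big)\quad\text{satisfies}\quad P(F_0(s))=\sigma(s)\,e_1\otimes e_1.\]
One has $g'(0)=-\nu$ and $\sigma'(0)=c^2:=2\mu(1+\nu)$. With $X^\perp=(-X_3,X_2)$, we set
\[\beta=\sigma''(0),\qquad r^2=\frac1{|\Sigma|}\int_\Sigma|X|^2,\qquad J=\min_\psi\int_\Sigma|X^\perp+\nabla\psi|^2,\qquad c_T^2=\frac{\mu J}{r^2|\Sigma|}.\]
The speeds of long longitudinal and torsional waves are $c$ and $c_T$. Since $X^\perp$ is not a gradient and $\nu>-\frac12$,
\begin{equation}\label{e:speeds}
0<c_T^2\le\mu<c^2.
\end{equation}

We denote the $L^2$ norm by $\|\cdot\|$. Constants implied by $\lesssim$ never depend on $\ep$, on $t\le T/\ep^3$, or on the support of the data. Korn's second inequality
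\begin{equation}\label{e:korn}
\|\nabla U\|\lesssim\|\sym\nabla U\|+\|U\|
\end{equation}
holds on each cell $(x_0,x_0+1)\times\Sigma$, and therefore on $\Omega$. Summing the local elliptic estimates of~\cite{ADN} over cells gives, whenever $(\C\nabla U+B)n=0$ on $\partial\Omega$,
\begin{equation}\label{e:ell}
\|\nabla U\|_{H^{m+1}}\lesssim\|\dv(\C\nabla U+B)\|_{H^m}+\|B\|_{H^{m+1}}+\|\nabla U\|.
\end{equation}
By interpolation, the last term may be replaced by $\|U\|$.

\begin{definition}
Data $(u^0,u^1)\in C^\infty(\overline\Omega)$ are \emph{admissible} if $\nabla u^0$ and $u^1$ have bounded support, and if $\partial_t^j(P(F)n)=0$ on $\partial\Omega$ at $t=0$ for $0\le j\le4$. Time derivatives are computed from the equation.
\end{definition}

\begin{proposition}\label{p:loc}
There is $\delta_0>0$ such that admissible data with $\|\nabla u^0\|_{L^\infty}<\delta_0$ generate a unique maximal solution of~\eqref{e:full} with $\|\nabla u(t)\|_{L^\infty}<\delta_0$ and $\nabla u,v\in\bigcap_{j\le4}C^j([0,t_{\max});H^{4-j})$. If $t_{\max}<\infty$, then either $\sup_t\|\nabla u\|_{L^\infty}=\delta_0$, or the second order space-time derivatives of $u$ are unbounded.
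\end{proposition}
\begin{proof}
On a smooth bounded domain, this statement is the theorem of Koch~\cite{Koch} (with $s=4$), also recalled in~\cite{AMM}. Its coercivity hypothesis follows from~\eqref{e:korn} for small $\delta_0$. We apply it to a rod of length $2L$ with fixed rounded ends, for which $\delta_0$ does not depend on $L$.

For $|F-I|\le\delta_0$ one has $W(F)\gtrsim|\E|^2\gtrsim|P(F)|^2$. The energy flux $P(F)e_1\cdot v$ is thus bounded by $C(\frac12|v|^2+W(F))$. If the rod is at rest and unstrained for $|x|>L_0$ initially, it therefore remains so for $|x|>L_0+Ct$. On any given bounded time interval, the ends stay at rest if $L$ is large, and the solution extends by constants to $\Omega$.
\end{proof}

We shall decrease $\delta_0$ a finite number of times, depending only on $W$ and $\Sigma$.

\section{Analysis of the system around travelling pulses}\label{s:stab}
Fix $T>0$, and introduce the weight
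\[a=a_++a_-,\qquad a_\pm(t,x)=\big(1+\ep^2(x\mp ct)^2\big)^{-1}.\]
It satisfies
\begin{equation}\label{e:a}
\|a(t)\|\lesssim\ep^{-1/2},\qquad\sup_x\int a^2\,dt\lesssim\ep^{-1},\qquad\int_0^\infty\|a_+a_-(t)\|\,dt\lesssim\ep^{-3/2}.
\end{equation}
We compare $u$ with a smooth function $u_*$ on $[0,T/\ep^3]\times\overline\Omega$, and set
\[F_*=I+\nabla u_*,\qquad v_*=\partial_tu_*,\qquad P_*=P(F_*),\qquad f=\partial_tv_*-\dv P_*.\]

\begin{assumption}\label{a:app}
Uniformly in $\ep$, the following holds.
\begin{enumerate}
\item $P_*n=0$ on $\partial\Omega$.
\item $|\partial_t^j\partial_{x,X}^\gamma(v_*,\nabla u_*)|\lesssim\ep^{2+j}a$ for $j\le3$ and all $\gamma$.
\item $\int_0^{T/\ep^3}\|f\|\,dt+\sup_t\sum_{j\le2}\|\partial_t^jf\|_{H^2}\lesssim\ep^{7/2}$.
\end{enumerate}
\end{assumption}

Throughout this section and Appendix~\ref{s:app},
\begin{equation}\label{e:eta}
\eta=\|\nabla(u^0-u_*(0))\|_{H^3}+\|u^1-v_*(0)\|_{H^3}+\ep^{7/2}.
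\end{equation}

\subsection{The slow modes of the rod}
A hat denotes the Fourier transform in $x$, and $\langle\cdot,\cdot\rangle$ is the Hermitian product of $L^2(\Sigma)$. For $U\in H^1(\Sigma;\mathbb C^3)$, let $\nabla_kU$ be the matrix with columns $ikU,\partial_2U,\partial_3U$, and set
\[b_k(U,V)=\langle\C\nabla_kU,\nabla_kV\rangle.\]

\begin{lemma}\label{l:modes}
There are $k_0>0$ and, for $|k|\le k_0$, orthonormal eigenvectors $\Phi_1,\Phi_2,\Phi_3$ of $b_k$ for its three lowest eigenvalues $\omega_1^2,\omega_2^2,\omega_3^2$, with the following properties. Let $S_j(k)$ be the mean over $\Sigma$ of the skew part of $\nabla_k\Phi_j$.
\begin{enumerate}
\item The $\omega_j$ are real and analytic, with $|\omega_j'|\le c_1$ for some $c_1<c$.
\item The functions $\Phi_j$, $\nabla_k\Phi_j$, $m_j:=\C\nabla_k\Phi_j/\omega_j$ and $kS_j/\omega_j$ are analytic with values in $C(\overline\Sigma)$.
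\item Let $\chi\in C_c^\infty(-k_0,k_0)$ be real, even and equal to $1$ for $|k|\le k_0/2$, and define
\[\widehat{\Theta[R]}(k)=\chi(k)\sum_{j=1}^3\langle\widehat R(k),\Phi_j(k)\rangle S_j(k).\]
Then $\Theta$ maps $L^2(\Omega;\RR^3)$ boundedly into $H^m(\RR;\mathfrak{so}(3))$ for all $m$, and for $R\in H^1(\Omega)$,
\begin{equation}\label{e:korn2}
\|\nabla R-\Theta[R]\|+\|\partial_x\Theta[R]\|_{L^2\cap L^\infty}\lesssim\|\sym\nabla R\|.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{e:korn} applied to $Ue^{ikx}$, the $b_k$ form a self-adjoint analytic family of closed nonnegative forms with compact resolvent. The kernel of $b_0$ is spanned by $e_1,e_2,e_3$ and $(0,X^\perp)$. For small $k$ there are thus exactly four eigenvalues near $0$. They and their orthonormal eigenvectors can be chosen analytic~\cite[Ch.~VII]{Kato}, with values in $C^1(\overline\Sigma)$ by elliptic regularity.

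Consider one branch $\Phi=\Phi^{(0)}+k\Phi^{(1)}+\cdots$. Its eigenvalue is nonnegative, hence equal to $\ell k^2+O(k^3)$. Test the eigenvalue equation against $V^{(0)}+kV^{(1)}$, with $V^{(0)}\in\ker b_0$. The terms of order $k^2$ show that $(\ell,\Phi^{(0)})$ is an eigenpair of the following quadratic form on $\ker b_0$:
\[V^{(0)}\ \longmapsto\ \min_{V^{(1)}}\ \langle\C M,M\rangle,\qquad M=iV^{(0)}\otimes e_1+\nabla_0V^{(1)}.\]
At $V^{(0)}=(\alpha_1,\ (\alpha_2,\alpha_3)+\vartheta X^\perp)$, this form equals $c^2|\Sigma||\alpha_1|^2+\mu J|\vartheta|^2$. So there are two \emph{bending} branches $\Phi_1,\Phi_2$, with $\ell=0$ and $\Phi^{(0)}\in\operatorname{span}(e_2,e_3)$. There is one \emph{twisting} branch $\Phi_3$, with $\ell=c_T^2$. Finally there is one \emph{longitudinal} branch $\Phi_4$, with $\ell=c^2$ and $\Phi^{(0)}$ parallel to $e_1$.

A bending eigenvalue is $O(k^4)$, and it vanishes exactly to this order. Otherwise $\sym\nabla_k\Phi=O(k^3)$. The $(1,1)$ entry then shows that the first component of $\Phi$ is $O(k^2)$, in $C^1$ by analyticity. The rest of the first row shows that the other components are $O(k)$, which is absurd. We may therefore take analytic square roots $\omega_1,\omega_2$ vanishing exactly to second order, and $\omega_3=c_Tk+O(k^2)$. With~\eqref{e:speeds}, this proves (1) for small $k_0$.

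For a bending branch, $\nabla_k\Phi_j=kM+O(k^2)$ with $M=i\Phi^{(0)}\otimes e_1+\nabla_0\Phi^{(1)}$ skew. The first column of $M$ is constant, and so is its first row. Its lower block is a skew gradient on $\Sigma$, hence constant too. For the twisting branch, $\nabla_0\Phi^{(0)}$ is a constant skew matrix. Consequently
\begin{equation}\label{e:branches}
\|\nabla_k\Phi_j-S_j\|+|kS_j|\lesssim|\omega_j|\quad(j\le3),\qquad\|\nabla_k\Phi_4\|^2\lesssim k^2\lesssim b_k(\Phi_4,\Phi_4),
\end{equation}
and (2) follows.

The spectral projection onto the three lowest eigenvalues at $-k$ is the complex conjugate of the one at $k$. Hence $\Theta[R]$ is real. We prove the $L^2$ part of~\eqref{e:korn2} for each $k$; the $L^\infty$ part follows since $\chi$ has compact support. If $|k|\le k_0/2$, write $U=\sum_{j\le4}q_j\Phi_j+U'$, with $U'$ orthogonal to the $\Phi_j$. This decomposition is also $b_k$-orthogonal, and $\|U'\|_{H^1}^2\lesssim b_k(U',U')$. So~\eqref{e:branches} gives the estimate. If $|k|\ge k_0/2$, it suffices by~\eqref{e:korn} to know that $\|U\|^2\lesssim b_k(U,U)$. For large $|k|$ this follows from~\eqref{e:korn} itself. On a compact range it holds by continuity, because $Ue^{ikx}$ is never a nonzero infinitesimal rigid motion.
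\end{proof}

The next lemma says that a slow wave spends little time inside the pulses. It is a dispersive version of the secular growth estimates in~\cite{Lan,Du}, written as a smoothing estimate in the sense of Kato~\cite{Kato66}.

\begin{lemma}\label{l:transport}
Let $\omega$ be smooth and real on $[-k_0,k_0]$, with $|\omega'|\le c_1<c$. Let $m\in C_c^\infty((-k_0,k_0);L^\infty(\Sigma))$, and define $\widehat{\mathcal Mh}=\langle\widehat h,m\rangle$. If
\[(\partial_t-i\omega(D_x))Z=\mathcal M(ah_1+h_2),\qquad Z(0)=\mathcal Mh_0,\]
then for all $t>0$,
\[\|aZ\|_{L^2((0,t)\times\RR)}\lesssim\ep^{-1/2}\Big(\|h_0\|+\int_0^t\|h_2\|_{(L^1+L^2)(\Omega)}\Big)+\ep^{-1}\|h_1\|_{L^2((0,t)\times\Omega)}.\]
\end{lemma}

\begin{proof}
Let $0\le t'\le t$ and $\theta=t-t'$. We claim that
\begin{equation}\label{e:decay}
\big\|a(t)\,e^{i\theta\omega(D_x)}\mathcal M\,a(t')\big\|_{L^2\to L^2}\lesssim(1+\ep\theta)^{-2}.
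\end{equation}
Fix $c_2\in(c_1,c)$. At distance more than $(c-c_2)\theta/2$ from $\pm ct$ one has $a(t)\lesssim(1+\ep\theta)^{-2}$, and likewise for $a(t')$. We may thus restrict $x$ and $x'$ to lie within this distance of $\pm ct$ and $\pm ct'$ respectively. Then $|x-x'|\ge c_2\theta$. By non-stationary phase, the kernel of $e^{i\theta\omega(D_x)}\mathcal M$ is $O((1+|x-x'|+\theta)^{-4})$ there. Schur's test gives~\eqref{e:decay}.

The bound~\eqref{e:decay} and Young's inequality in time yield the term in $h_1$. Next, let $\chi_1\in C_c^\infty(-k_0,k_0)$ be real and equal to $1$ on the support of $m$. The bound~\eqref{e:decay} also holds with $\chi_1(D_x)^2$ in place of $\mathcal M$. The $TT^*$ argument then gives
\[\|a\,e^{it\omega(D_x)}\chi_1(D_x)h\|_{L^2(\RR_+\times\RR)}\lesssim\ep^{-1/2}\|h\|.\]
Since $\mathcal M$ maps $(L^1+L^2)(\Omega)$ into $L^2(\RR)$, Minkowski's inequality yields the terms in $h_0$ and $h_2$.
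\end{proof}

\subsection{The system in a rotating frame}
Let $u$ be given by Proposition~\ref{p:loc}. We define $Q(t,x)$ by
\begin{equation}\label{e:Q}
\partial_tQ=Q\Lambda,\qquad\Lambda=\Theta[Q^Tv-v_*],\qquad Q|_{t=0}=I.
\end{equation}
This is an ordinary differential equation for $Q-I$ in $H^m(\RR)$, for any $m\ge1$. As $\Lambda$ is skew, $Q$ takes values in $SO(3)$. Hence $\|\Lambda\|_{H^m}\lesssim\|v\|+\|v_*\|$, and $Q$ exists as long as $u$ and $u_*$ do. Set
\[K=Q^T\partial_xQ,\qquad\tilde F=Q^TF,\qquad\tilde v=Q^Tv,\qquad\tilde P=P(\tilde F)=Q^TP(F).\]
The errors in this frame are $G=\tilde F-F_*$ and $w=\tilde v-v_*$. Differentiating, we find
\begin{equation}\label{e:sys}
\left\{\begin{aligned}
\partial_tG&=\nabla w-\Lambda+N_1,&N_1&=K\tilde v\otimes e_1-\Lambda(\tilde F-I),\\
\partial_tw&=\dv(\tilde P-P_*)+N_2-f,\qquad&N_2&=K\tilde Pe_1-\Lambda\tilde v,\\
\partial_tK&=\partial_x\Lambda+[K,\Lambda],
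\end{aligned}\right.
\end{equation}
with $(\tilde P-P_*)n=0$ on $\partial\Omega$. Define
\[R=\int_0^tw,\qquad d=G(0)+\int_0^tN_1,\qquad K_0=\int_0^t[K,\Lambda].\]
Since $\Lambda=\Theta[w]$, the first and third equations integrate to
\begin{equation}\label{e:GK}
G=\nabla R-\Theta[R]+d,\qquad K=\partial_x\Theta[R]+K_0.
\end{equation}

The relative energy is
\[\mathcal H=\int_\Omega\tfrac12|w|^2+W(\tilde F)-W(F_*)-P_*:G.\]

\begin{lemma}\label{l:energy}
One has
\[\frac{d\mathcal H}{dt}=\int_\Omega\big(\tilde P-P_*-W''(F_*)G\big):\nabla v_*-f\cdot w+\mathcal G,\]
where
\[\mathcal G=P_*:\Lambda G-w\cdot\Lambda v_*-P_*e_1\cdot Kw-v_*\cdot K(\tilde P-P_*)e_1.\]
\end{lemma}
\begin{proof}
The time derivative of the integrand is
\[w\cdot\partial_tw+(\tilde P-P_*):\partial_tG+\big(\tilde P-P_*-W''(F_*)G\big):\nabla v_*.\]
Insert~\eqref{e:sys}. The terms $w\cdot\dv(\tilde P-P_*)$ and $(\tilde P-P_*):\nabla w$ cancel after integration. Besides $-f\cdot w$, there remains
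\[-(\tilde P-P_*):\Lambda\tilde F-w\cdot\Lambda\tilde v+\big[(\tilde P-P_*)e_1\cdot K\tilde v+w\cdot K\tilde Pe_1\big].\]
By~\eqref{e:frame}, $\tilde P:\Lambda\tilde F=P_*:\Lambda F_*=0$, so the first term is $P_*:\Lambda G$. The second is $-w\cdot\Lambda v_*$ because $\Lambda$ is skew. As $K$ is skew, the bracket equals $-P_*e_1\cdot K\tilde v-v_*\cdot K\tilde Pe_1$, which gives the last two terms of $\mathcal G$.
\end{proof}

The term $\mathcal G$ contains the buckling mechanism. Its coefficients have size $\ep^2a$, but each of its terms has a factor $K$ or $\Lambda$.

\subsection{Stability and well-posedness results}

\begin{proposition}\label{p:stab}
Under Assumptions~\ref{a:W} and~\ref{a:app}, there are $\ep_0,c_0>0$ such that the following holds for $\ep\le\ep_0$ and $\eta\le c_0\ep^3$. For $t\le T/\ep^3$ with $t<t_{\max}$,
\[\|G\|+\|w\|+\|K\|_{L^2\cap L^\infty}+\ep^{3/2}\|Q-I\|_{L^\infty}\lesssim\eta.\]
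In particular $\|v-v_*\|\lesssim\eta$.
\end{proposition}

\begin{proof}
Let
\[\mathcal N(t)=\|G\|+\|w\|+\|d\|+\|K\|_{L^2\cap L^\infty},\qquad\mathcal I(t)=\Big(\ep^3\int_0^t\mathcal N^2\Big)^{1/2}.\]
Then $\mathcal N(0)\lesssim\eta$ and $\|\Lambda\|_{L^2\cap L^\infty}\lesssim\mathcal N$. We work on an interval where $\mathcal N\le\ep^3$. There,
\begin{equation}\label{e:quad}
\int_0^t\mathcal N^2\le\ep^3\int_0^t\mathcal N\le\sqrt T\,\mathcal I(t).
\end{equation}
Moreover $\|Q-I\|\lesssim\int_0^t\mathcal N$ and $\|\partial_xQ\|\le\mathcal N$, so that
\begin{equation}\label{e:Qinf}
\|Q(t)-I\|_{L^\infty}\lesssim\sqrt t\,\sup_{[0,t]}\mathcal N\lesssim\ep^{3/2}.
\end{equation}
Thus $|\tilde F-I|\le2\delta_0$ for small $\ep$. With $N_3=\tilde P-P_*-\C G$, we have pointwise
\begin{equation}\label{e:N}
|N_1|+|N_2|\lesssim(|K|+|\Lambda|)(\ep^2a+|G|+|w|),\qquad|N_3|\lesssim|G|(\ep^2a+|G|).
\end{equation}

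\emph{Step 1: the terms $d$ and $K_0$.} At fixed $x$, the Cauchy--Schwarz inequality and~\eqref{e:a} give
\[\int_0^t\ep^2a(|K|+|\Lambda|)\lesssim\ep^{3/2}\Big(\int_0^t|K|^2+|\Lambda|^2\Big)^{1/2}.\]
The $L^2$ norm of the right side is $O(\mathcal I)$. The other terms in $N_1$ are $O(\mathcal N^2)$ in $L^2$, and $[K,\Lambda]$ is $O(\mathcal N^2)$ in $L^2\cap L^\infty$. By~\eqref{e:quad},
\begin{equation}\label{e:d}
\|d(t)\|+\Big\|\sup_{[0,t]}|K_0|\Big\|_{L^2\cap L^\infty}\lesssim\eta+\mathcal I(t).
\end{equation}
Since $\sym\nabla R=\sym(G-d)$, the relations~\eqref{e:GK} and~\eqref{e:korn2} give
\begin{equation}\label{e:coer}
\|G\|+\|\partial_x\Theta[R]\|_{L^2\cap L^\infty}\le C(\|\sym G\|+\|d\|),
\end{equation}
where $C$ depends only on $W$ and $\Sigma$.

\emph{Step 2: the frame is carried by slow waves.} For $j\le3$ and $|k|\le k_0$, let $p_j=\langle\widehat w,\Phi_j\rangle$ and $q_j=\langle\widehat G,m_j\rangle$. The matrix $m_j$ is symmetric, and $\langle\nabla_kU,m_j\rangle=\omega_j\langle U,\Phi_j\rangle$ for all $U$. From~\eqref{e:sys} and the boundary condition,
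\[\partial_tp_j=-\omega_jq_j+\langle\widehat N_2-\widehat f,\Phi_j\rangle-\langle\widehat N_3,\nabla_k\Phi_j\rangle,\qquad\partial_tq_j=\omega_jp_j+\langle\widehat N_1,m_j\rangle.\]
So $p_j\pm iq_j$ oscillates with frequency $\pm\omega_j$. The quantity $\langle\widehat d,m_j\rangle$ has frequency zero and source $\langle\widehat N_1,m_j\rangle$. By the definition of $\Theta$ and~\eqref{e:GK},
\[\widehat\Lambda=\chi\sum_{j\le3}S_jp_j,\qquad\widehat{\partial_x\Theta[R]}=\chi\sum_{j\le3}\frac{ikS_j}{\omega_j}\big(q_j-\langle\widehat d,m_j\rangle\big).\]
By Lemma~\ref{l:modes}, each entry of $\Lambda$ and of $\partial_x\Theta[R]$ is therefore a finite sum of functions $Z$ as in Lemma~\ref{l:transport}. By~\eqref{e:N}, their data and sources satisfy
\[\|h_0\|\lesssim\eta,\qquad\|h_1\|\lesssim\ep^2\mathcal N,\qquad\|h_2\|_{L^1+L^2}\lesssim\mathcal N^2+\|f\|.\]
We apply Lemma~\ref{l:transport} to these terms, and~\eqref{e:a},~\eqref{e:d} to $K_0$. With~\eqref{e:quad} and Assumption~\ref{a:app}(3), we obtain
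\begin{equation}\label{e:local}
\|a(|K|+|\Lambda|)\|_{L^2((0,t)\times\RR)}\lesssim\ep^{-1/2}(\eta+\mathcal I(t)).
\end{equation}

\emph{Step 3: the energy.} We have $|\mathcal G|\lesssim\ep^2a(|K|+|\Lambda|)(|G|+|w|)$. By~\eqref{e:local},
\[\int_0^t\!\!\int_\Omega|\mathcal G|\lesssim\ep^{3/2}(\eta+\mathcal I)\Big(\int_0^t\mathcal N^2\Big)^{1/2}=(\eta+\mathcal I)\,\mathcal I.\]
Since $|\nabla v_*|\lesssim\ep^3$, Lemma~\ref{l:energy} gives
\[\mathcal H(t)\lesssim\eta^2+\mathcal I(t)^2+\eta\sup_{[0,t]}\mathcal N.\]
The integrand of $\mathcal H$ is $\frac12|w|^2+\frac12\C G:G+O(\delta_0|G|^2)$. For small $\delta_0$,~\eqref{e:coer} thus yields $\|G\|^2+\|w\|^2\lesssim\mathcal H+\|d\|^2$. Using~\eqref{e:d} and~\eqref{e:coer} again, we arrive at
\[\sup_{[0,t]}\mathcal N^2\lesssim\eta^2+\ep^3\int_0^t\mathcal N^2.\]
Gronwall's lemma gives $\mathcal N\le C\eta$. For small $c_0$ this improves the bound $\mathcal N\le\ep^3$, which therefore holds throughout by continuity. The bound on $Q-I$ is~\eqref{e:Qinf}. Finally $v-v_*=Qw+(Q-I)v_*$ and $\|v_*\|\lesssim\ep^{3/2}$.
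\end{proof}

\begin{proposition}\label{p:wp}
Under Assumptions~\ref{a:W} and~\ref{a:app}, there are $\ep_0,c_0>0$ such that for $\ep\le\ep_0$ and admissible data with $\eta\le c_0\ep^3$, one has $t_{\max}>T/\ep^3$ and
\[\sup_{0\le t\le T/\ep^3}\Big(\|v-v_*\|_{H^3}+\|\E(u)-\E(u_*)\|_{L^2\cap L^\infty}\Big)\lesssim\eta.\]
\end{proposition}
The proof adds higher order energy estimates to Proposition~\ref{p:stab}. It is given in Appendix~\ref{s:app}.

\section{The KdV approximation}\label{s:kdv}
Let $A_\pm^0$ be Schwartz functions. Let $A_\pm(\tau,y)$ solve
\begin{equation}\label{e:kdv}
\pm2c\,\partial_\tau A_\pm+\beta A_\pm\partial_yA_\pm+c^2\nu^2r^2\,\partial_y^3A_\pm=0,\qquad A_\pm|_{\tau=0}=A_\pm^0.
\end{equation}
These solutions are global and smooth in $\tau$ with values in the Schwartz class, with bounds that are uniform on bounded sets of data and of times~\cite{Kato83}. We define
\begin{gather*}
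\varphi(t,x)=\ep\sum_\pm\int_{-\infty}^{\ep(x\mp ct)}A_\pm(\ep^3t,y)\,dy,\qquad s=\partial_x\varphi=\ep^2\sum_\pm A_\pm\big(\ep^3t,\ep(x\mp ct)\big),\\
\kdv=\big(\varphi+\nu\rho(X)\,\partial_xs,\ -\nu sX\big),\qquad\rho(X)=\tfrac12(|X|^2-r^2).
\end{gather*}
The velocity and the strain of $\kdv$ have size $\ep^2$ in $L^\infty$ and $\ep^{3/2}$ in $L^2$.

\begin{theorem}\label{t:main}
Let Assumption~\ref{a:W} hold, let $A_\pm^0\in\mathcal S(\RR)$ and let $T>0$. There are $\ep_0,c_0,C>0$ such that the following holds for $0<\ep\le\ep_0$. If $(u^0,u^1)$ is admissible and
\[\eta_0:=\|\nabla(u^0-\kdv(0))\|_{H^3}+\|u^1-\partial_t\kdv(0)\|_{H^3}\le c_0\ep^3,\]
then the solution of~\eqref{e:full} exists on $[0,T/\ep^3]$, and
\[\sup_{0\le t\le T/\ep^3}\Big(\|\partial_tu-\partial_t\kdv\|_{H^3}+\|\E(u)-\sym\nabla\kdv\|_{L^2\cap L^\infty}\Big)\le C(\eta_0+\ep^{7/2}).\]
Moreover, there exist admissible data with $\eta_0\le C\ep^{7/2}$.
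\end{theorem}

\begin{proof}
Proposition~\ref{p:cons} below provides $u_*$ satisfying Assumption~\ref{a:app}. By~\eqref{e:close}, the quantity~\eqref{e:eta} satisfies $\eta\lesssim\eta_0+\ep^{7/2}$. Proposition~\ref{p:wp} therefore applies, after decreasing $c_0$ and $\ep_0$. We conclude by~\eqref{e:close} and $|\E(u_*)-\sym\nabla u_*|\lesssim\ep^4a$.

For the last statement, replace $A^0_\pm(y)$ by $\zeta(\ep y)A_\pm^0(y)$, where $\zeta\in C_c^\infty(\RR)$ equals $1$ near $0$. These profiles are bounded in $\mathcal S(\RR)$, and the change in $(\nabla\kdv,\partial_t\kdv)(0)$ is $O(\ep^\infty)$ in $H^3$. The last part of Proposition~\ref{p:cons} gives the required data.
\end{proof}

\subsection{Derivation of the approximate solution}
We write $h=O_p$ if $|\partial_t^i\partial_x^j\partial_X^\gamma h|\lesssim\ep^{p+i+j}a$ on $[0,T/\ep^3]\times\overline\Omega$, for all $i,j,\gamma$. Orders add under products. By~\eqref{e:kdv}, $\int_{-\infty}^y\partial_\tau A_\pm$ is a Schwartz function. Hence
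\[s=O_2,\qquad\partial_t\varphi=O_2,\qquad s_{tt}-c^2s_{xx}=O_6.\]
We look for an approximate solution of the form
\[u^\flat=\Big(\varphi+(\nu s_x+\kappa ss_x)\rho+s_{xxx}\Psi_1(X),\ \ g(s)X+s_{xx}\Psi_\perp(X)+U\Big),\qquad U=O_6,\]
where $\kappa\in\RR$, and $\Psi_\perp,U$ take values in $\RR^2$. In this subsection $F=I+\nabla u^\flat$ and $P=P(F)$. Matrices are split into blocks according to $\RR^3=\RR\times\RR^2$. Gradients and divergences of functions of $X$ and of $U$ are taken in $X$. The off-diagonal blocks of $F$ are
\[F_{1\perp}=(\nu s_x+\kappa ss_x)X+s_{xxx}\nabla\Psi_1,\qquad F_{\perp1}=g'(s)s_xX+s_{xxx}\Psi_\perp+O_7.\]
Its diagonal part is $F_0(s)+s_{xx}\diag(\nu\rho,\nabla\Psi_\perp)+O_6$.

By isotropy, $W(OFO^T)=W(F)$ for all $O\in O(3)$. Taking $O=\diag(-1,1,1)$, we see that the off-diagonal blocks of $P$ are odd functions of $(F_{1\perp},F_{\perp1})$, and that the diagonal blocks are even ones. Taking $O\in\{1\}\times O(2)$, we get
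\[P_{1\perp}=\mu_1(s)F_{1\perp}+\mu_2(s)F_{\perp1}+O_7,\qquad P_{\perp1}=\mu_2(s)F_{1\perp}+\mu_3(s)F_{\perp1}+O_7,\]
with scalar functions $\mu_i$ and $\mu_i(0)=\mu$. The terms of order $3$ cancel because $g'(0)=-\nu$. We choose $\kappa$ so that the term $ss_xX$ disappears from $P_{1\perp}$. Then, for some constant $\kappa'$,
\begin{equation}\label{e:stress}
\begin{aligned}
P_{11}&=\sigma(s)+s_{xx}\,p+O_6,&P_{1\perp}&=s_{xxx}\,\xi+O_7,\\
P_{\perp1}&=s_{xxx}\,\xi+\kappa'ss_xX+O_7,\qquad&P_{\perp\perp}&=s_{xx}\Pi+\C_\perp\nabla U+H+O_8.
\end{aligned}
\end{equation}
Here $\C_\perp M=2\mu\sym M+\lambda(\tr M)I$ on $2\times2$ matrices, $H=O_6$ does not depend on $U$, and
\[\xi=\mu(\nabla\Psi_1+\Psi_\perp),\qquad\diag(p,\Pi)=\C\diag(\nu\rho,\nabla\Psi_\perp).\]
The lower block of the symmetric matrix $PF^T$ is $(1+g(s))P_{\perp\perp}+O_8$. So the skew part of $H$ is $O_8$, and we may take $H$ symmetric.

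Write $g(s)_{tt}=-\nu c^2s_{xx}+h$, where $h=O_6$ does not depend on $X$. By~\eqref{e:stress}, the residual $f^\flat=\partial_t^2u^\flat-\dv P$ is
\begin{align*}
f^\flat_1&=\varphi_{tt}-\sigma(s)_x+s_{xxx}\big(\nu c^2\rho-p-\dv\xi\big)+O_7,\\
f^\flat_\perp&=-s_{xx}\big(\nu c^2X+\dv\Pi\big)+s_{xxxx}\big(c^2\Psi_\perp-\xi\big)+\big(h-\kappa'(ss_x)_x\big)X-\dv(\C_\perp\nabla U+H)+O_8.
\end{align*}
Recall that the planar traction problem for $\C_\perp$, with a symmetric prestress, is solvable exactly when the load is orthogonal to the rigid motions $V+\vartheta X^\perp$. The field $X$ has this property.

\medskip\noindent\textbf{At order 4.} We choose $\Psi_\perp$ such that
\[\dv\Pi=-\nu c^2X\ \text{ in }\Sigma,\qquad\Pi n=0\ \text{ on }\partial\Sigma.\]
This determines $\Psi_\perp$ up to a rigid motion, which affects neither $p$ nor $\Pi$. Hooke's law reads $c^2\nu\rho=p-\nu\tr\Pi$, and $\rho$ has mean zero. The mean of $p$ is therefore
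\[\bar p=\frac\nu{|\Sigma|}\int_\Sigma\tr\Pi=-\frac{\nu}{|\Sigma|}\int_\Sigma X\cdot\dv\Pi=c^2\nu^2r^2.\]

\noindent\textbf{At order 5.} We determine $\Psi_1$ by the solvable Neumann problem
\[\dv\xi=\nu c^2\rho-p+\bar p\ \text{ in }\Sigma,\qquad\xi\cdot n=0\ \text{ on }\partial\Sigma.\]
What remains of the axial residual is Love's equation with a nonlinear term,
\[f_1^\flat=\varphi_{tt}-\sigma(s)_x-c^2\nu^2r^2s_{xxx}+O_7.\]
Insert the definition of $\varphi$ and use~\eqref{e:kdv}. Only the interaction of the two waves is left:
\begin{equation}\label{e:res1}
f^\flat_1=-\beta\ep^4\,\partial_x\big[A_+(\ep^3t,\ep(x-ct))\,A_-(\ep^3t,\ep(x+ct))\big]+O_7.
\end{equation}

\noindent\textbf{At order 6.} We want to solve, for each $(t,x)$,
\[\dv(\C_\perp\nabla U+H)=s_{xxxx}(c^2\Psi_\perp-\xi)+\big(h-\kappa'(ss_x)_x\big)X,\qquad(\C_\perp\nabla U+H)n=0.\]
This requires $c^2\Psi_\perp-\xi$ to be orthogonal to the rigid motions. Adding $V+\vartheta X^\perp$ to $\Psi_\perp$ changes $\xi$ by $\mu\vartheta(X^\perp+\nabla\psi)$, where $\psi$ is the minimizer that defines $J$. The field $X^\perp+\nabla\psi$ is orthogonal to all gradients, in particular to constants. Its product with $X^\perp$ is $J$. Hence the products of $c^2\Psi_\perp-\xi$ with the constant fields and with $X^\perp$ change by
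\[c^2|\Sigma|\,V\qquad\text{and}\qquad(c^2-c_T^2)\,r^2|\Sigma|\,\vartheta.\]
By~\eqref{e:speeds} we can make them vanish. The solution $U$ orthogonal to the rigid motions is then $O_6$ by elliptic regularity, and
\begin{equation}\label{e:res2}
f^\flat_\perp=O_8,\qquad Pn=O_7\ \text{ on }\partial\Omega.
\end{equation}

\subsection{Rigorous justification}
It remains to satisfy the boundary and compatibility conditions exactly.

\begin{proposition}\label{p:cons}
There is $u_*$ satisfying Assumption~\ref{a:app} and
\begin{equation}\label{e:close}
\sup_{0\le t\le T/\ep^3}\|(\nabla,\partial_t)(u_*-\kdv)\|_{H^3}\lesssim\ep^{7/2}.
\end{equation}
The constants are uniform for $A^0_\pm$ in bounded subsets of $\mathcal S(\RR)$. If $A_\pm^0$ have compact support, then $(u_*,\partial_tu_*)(0)$ is admissible.
\end{proposition}

\begin{proof}
Call a function \emph{negligible} if each of its derivatives is $O(\ep^7a+\ep^5a_+a_-)$. By~\eqref{e:res1} and~\eqref{e:res2}, the interior and boundary residuals of $u^\flat$ are negligible. Adding a negligible function to $u^\flat$ preserves this property.

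Let $\ell(X)$ be the signed distance to $\partial\Sigma$, with $\nabla\ell=n$ on $\partial\Sigma$. We add successively $\ell^jy_j$ for $j=1,\dots,5$. Each $y_j$ is defined on $\partial\Omega$, extended as a constant along normals, and cut off away from the boundary. The map
\[y\ \longmapsto\ \C(y\otimes n)n=\mu y+(\lambda+\mu)(y\cdot n)n\]
is invertible. By the implicit function theorem, $P(F+y_1\otimes n)n=0$ has a negligible solution $y_1$. This gives the boundary condition.

For $j\ge2$, adding $\ell^jy_j$ does not change $F$ on the boundary, nor the normal derivatives of order less than $j-2$ of the interior residual. It changes the normal derivative of order $j-2$ by $-j!\,W''(F)(y_j\otimes n)n$. So a negligible $y_j$ makes this derivative vanish. We obtain $u_*$ such that $u_*-u^\flat$ and $f$ are negligible, $P_*n=0$, and $f=O(\ell^4)$ near $\partial\Omega$.

Assumption~\ref{a:app}(2) holds because $(\nabla,\partial_t)u^\flat=O_2$. Assumption~\ref{a:app}(3) follows from~\eqref{e:a}, since
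\[\ep^7\,\ep^{-1/2}\,\ep^{-3}+\ep^5\,\ep^{-3/2}=2\ep^{7/2}.\]
The estimate~\eqref{e:close} follows from $u^\flat-\kdv=O_4$.

The construction is local in $(t,x)$. For compactly supported profiles, $\nabla u_*(0)$ and $\partial_tu_*(0)$ thus have bounded support. Compute the time derivatives of order $j\le4$ at $t=0$ from~\eqref{e:full}, with these data. As $f=O(\ell^4)$, they differ from $\partial_t^ju_*(0)$ by $O(\ell^2)$, so their gradients agree on $\partial\Omega$. The compatibility conditions now follow from $P_*n=0$.
\end{proof}

\subsection{Discussion}
For $\beta\neq0$, equation~\eqref{e:kdv} has the solitary waves
\[A_+=M\operatorname{sech}^2\Big(k\Big(y-\frac{\beta M}{6c}\tau\Big)\Big),\qquad k^2=\frac{\beta M}{12c^2\nu^2r^2},\qquad\beta M>0.\]
They are waves of compression when $\beta<0$. Theorem~\ref{t:main} shows that the three-dimensional rod carries them over the KdV time scale, for every such $M$, and through their overtaking and head-on collisions. The cross-section enters the limit equations only through its radius of gyration $r$.

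The rod does not buckle on this time scale, however large the compression profile. For $\eta_0=O(\ep^{7/2})$, Proposition~\ref{p:stab} bounds the curvature and twist of the frame by $O(\ep^{7/2})$, and its rotation by $O(\ep^2)$.

The theorem has three limitations. The bending and twisting components of the data are treated as perturbations, of size at most $c_0\ep^3$. The decay of the profiles is essential in Lemma~\ref{l:transport}, and we claim nothing for periodic waves or for compression fronts; behind a front, dynamic buckling is indeed observed~\cite{GHBV}. Finally, we do not go beyond times of order $\ep^{-3}$, where $\ep^{3/2}\sqrt t$ ceases to be bounded.

\appendix
\section{Proof of Proposition~\ref{p:wp}}\label{s:app}
As in~\cite{Koch,AMM}, we estimate time derivatives by the energy method and recover space derivatives by elliptic regularity. Let
\[z=v-v_*,\qquad Y(t)=\sum_{j=0}^3\|\partial_t^jz\|_{H^{3-j}},\qquad\mathcal J(t)=\Big(\ep^3\int_0^tY^2\Big)^{1/2}.\]
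Write $\mathbb A=W''(F)$ and $\mathbb A_*=W''(F_*)$. Then $\partial_tz=\dv(P(F)-P_*)-f$, and
\begin{equation}\label{e:z}
\partial_t^2z=\dv(\C\nabla z+B)-\partial_tf,\qquad B=(\mathbb A-\C)\nabla z+(\mathbb A-\mathbb A_*)\nabla v_*,
\end{equation}
with $(\C\nabla z+B)n=0$ on $\partial\Omega$. Evaluating these equations and the time derivative of~\eqref{e:z} at $t=0$ gives $Y(0)\lesssim\eta$.

We work on an interval $[0,t]\subset[0,T/\ep^3]\cap[0,t_{\max})$ where $Y\le\delta\ep^3$. The small number $\delta\le1$ is fixed below, and the implied constants do not depend on it. Since $\partial_t(F-F_*)=\nabla z$,
\begin{equation}\label{e:FF}
\|F-F_*\|_{H^2}\le\eta+\int_0^tY\le\eta+T\delta,\qquad\ep^3\|F-F_*\|_{H^2}\lesssim\eta+\mathcal J.
\end{equation}
In particular $\|\nabla u\|_{L^\infty}\le\delta_0/2$ for small $\delta$ and $\ep$.

\subsection{Energy estimate}
The function $V=\partial_t^2v$ satisfies $\partial_t^2V=\dv(\mathbb A\nabla V+\Gamma)$ and $(\mathbb A\nabla V+\Gamma)n=0$, where
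\[\Gamma=3W'''(F)[\nabla v,\nabla\partial_tv]+W''''(F)[\nabla v,\nabla v,\nabla v].\]
By Assumption~\ref{a:app}(2) and the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$,
\[\|\nabla v\|_{L^\infty}\lesssim\ep^3,\qquad\|\nabla v\|\lesssim\ep^{5/2},\qquad\|\nabla\partial_tv\|_{L^2\cap L^4}+\|V\|_{H^1}+\|\partial_tV\|\lesssim Y+\ep^{7/2}.\]
Hence $\|\Gamma\|+\|\partial_t\Gamma\|\lesssim\ep^3(Y+\ep^{7/2})$. The energy
\[\mathcal E=\int_\Omega\tfrac12|\partial_tV|^2+\tfrac12\mathbb A\nabla V:\nabla V+\Gamma:\nabla V\]
therefore satisfies
\[\frac{d\mathcal E}{dt}=\int_\Omega\tfrac12(\partial_t\mathbb A)\nabla V:\nabla V+\partial_t\Gamma:\nabla V\lesssim\ep^3(Y^2+\ep^7).\]
By~\eqref{e:korn}, and since $\|\Gamma\|\lesssim\ep^6$, we have $\|\partial_tV\|^2+\|\nabla V\|^2\lesssim\mathcal E+\|V\|^2+\ep^{12}$. The corresponding derivatives of $v_*$ are $O(\ep^{7/2})$ in $L^2$. So
\[\|\partial_t^3z\|+\|\nabla\partial_t^2z\|\lesssim\eta+\mathcal J+\|\partial_t^2z\|.\]
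For any $\theta>0$, Taylor's formula on short time intervals gives the interpolation inequality
\[\sup_{[0,t]}\big(\|\partial_tz\|+\|\partial_t^2z\|\big)\le\theta\sup_{[0,t]}\|\partial_t^3z\|+C_\theta\Big(\sup_{[0,t]}\|z\|+Y(0)\Big).\]
Proposition~\ref{p:stab} bounds $\|z\|$ by $C\eta$. Taking $\theta$ small, we obtain
\begin{equation}\label{e:time}
\sup_{[0,t]}\big(\|z\|+\|\partial_tz\|+\|\partial_t^2z\|_{H^1}+\|\partial_t^3z\|\big)\lesssim\eta+\mathcal J(t).
\end{equation}

The space $H^2(\Omega)$ is an algebra and acts by multiplication on $H^1(\Omega)$. With~\eqref{e:FF}, this gives
\[\|B\|_{H^2}+\|\partial_tB\|_{H^1}\lesssim(\delta+\ep)Y+\eta+\mathcal J.\]
Apply~\eqref{e:ell} to~\eqref{e:z} with $m=1$, and to its time derivative with $m=0$. Together with~\eqref{e:time}, we find $Y\lesssim(\delta+\ep)Y+\eta+\mathcal J$. We now fix $\delta$ small and absorb the first term. Gronwall's lemma gives $Y\le C\eta$. For small $c_0$ this improves the bound $Y\le\delta\ep^3$. By continuity,
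\begin{equation}\label{e:Y}
Y(t)\lesssim\eta\qquad\text{for all }t\le T/\ep^3\text{ with }t<t_{\max}.
\end{equation}

\subsection{Existence on the KdV time scale}
Apply~\eqref{e:ell} to $u$, with $m=2$ and with $P(F)-\C\nabla u$ in place of $B$. By Moser's inequality, this term is $O(\delta_0\|\nabla u\|_{H^3})$ in $H^3$. For small $\delta_0$, it follows from~\eqref{e:FF} and~\eqref{e:Y} that
\begin{equation}\label{e:H3}
\|\nabla u\|_{H^3}\lesssim\|\partial_tv\|_{H^2}+\|\nabla u\|\lesssim1.
\end{equation}
Thus $\nabla^2u$, $\nabla v$ and $\partial_tv$ are bounded, while $\|\nabla u\|_{L^\infty}\le\delta_0/2$. Proposition~\ref{p:loc} gives $t_{\max}>T/\ep^3$.

\subsection{Estimate of the strain}
Since $F^TF=\tilde F^T\tilde F$, Proposition~\ref{p:stab} gives $\|\E(u)-\E(u_*)\|\lesssim\|G\|\lesssim\eta$. For the uniform bound, fix $(t,x_0)$ and let $Q_0=Q(t,x_0)$. On the piece $\Omega_0=\{|x-x_0|<2\}$ of the rod, consider
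\[U_0=Q_0^T(\mathrm{id}+u)-(\mathrm{id}+u_*).\]
Then $\nabla U_0=G+(Q_0-Q)^TF$, so that $\|\nabla U_0\|_{L^2(\Omega_0)}\lesssim\eta$. By~\eqref{e:frame},
\[\dv(\mathbb B\nabla U_0)=Q_0^T\partial_tz+(Q_0^T-I)\partial_tv_*+f,\qquad(\mathbb B\nabla U_0)n=0\ \text{ on }\partial\Omega,\]
where $\mathbb B=\int_0^1W''(F_*+\theta\nabla U_0)\,d\theta$. This tensor is close to $\C$, and it is uniformly Lipschitz by~\eqref{e:H3}. The right side is $O(\eta)$ in $L^6(\Omega_0)$, by~\eqref{e:Y} and Proposition~\ref{p:stab}. The local $W^{2,6}$ estimate of~\cite{ADN} gives $|\nabla U_0|\lesssim\eta$ for $|x-x_0|<1$. Since $Q_0^TF=F_*+\nabla U_0$, we get $|\E(u)-\E(u_*)|\lesssim\eta$ there. As $x_0$ is arbitrary, the proof is complete.\qed

\end{document}
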